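\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Almost global well-posedness: a short proof]
{A short proof of almost global well-posedness for the 2-D hyperbolic
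Ericksen--Leslie model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Jiang and Zhao proved that small solutions of the simplified hyperbolic
Ericksen--Leslie system in the plane exist almost globally, with bounded
generalized energy and pointwise decay $t^{-1/2}$. We give a short proof of this
theorem. In first-order unknowns the system is quadratic, and one weighted
Sobolev lemma controls every interaction that involves the wave. The decay of
the velocity needed to close the estimates is read off from its energy
inequality by means of the scaling field. The argument works with vector fields
up to order three instead of ten, and gives the lifespan $e^{c/\ep^2}$ instead
of $e^{c/\ep}$.
\end{abstract}

\maketitle

\section{Introduction}

The hydrodynamic theory of nematic liquid crystals goes back to Ericksen
\cite{Er} and Leslie \cite{Le}. It couples an incompressible fluid with velocity
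$u$ to a unit vector field $d$ that records the orientation of the molecules. If
the inertia of the molecules is kept, the equation for $d$ is hyperbolic. We
study the simplest such model on $\R^2$:
\begin{equation}\label{EL}
\left\{\begin{aligned}
&D_tu+\nab p=\Delta u-\dv(\nab d\odot\nab d),\qquad \dv u=0,\\
&D_t^2d-\Delta d=(|\nab d|^2-|D_td|^2)\,d,\qquad d\in\mathbb S^1.
\end{aligned}\right.
\end{equation}
Here $D_t=\p_t+u\cdot\nab$ and $(\nab d\odot\nab d)_{ij}=\p_id\cdot\p_jd$. Thus
$d$ is an undamped wave map for a metric that depends on the velocity.

Jiang and Luo \cite{JL} proved local well-posedness for the general hyperbolic
model, and global existence for small data in the presence of damping. Without
damping, small data in three dimensions were treated by Cai and Wang \cite{CW}
with vector fields, and for a larger class of models by Huang, Jiang, Luo and
Zhao \cite{HJLZ} with space-time resonances. In two dimensions waves decay only
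like $t^{-1/2}$. Huang, Jiang and Zhao \cite{HJZ} put $d=(\cos\phi,\sin\phi)$,
which turns \eqref{EL} into
\begin{equation}\label{sys}
\left\{\begin{aligned}
&D_tu+\nab p=\Delta u-\dv(\nab\phi\otimes\nab\phi),\qquad \dv u=0,\\
&D_t^2\phi=\Delta\phi,\qquad (u,\phi,\p_t\phi)|_{t=0}=(u_0,\phi_0,\phi_1).
\end{aligned}\right.
\end{equation}
For data of size $\ep$ in a vector field space $H^N_\Lambda$, $N\ge10$, they
obtained a solution on $[0,e^{C/\ep}]$ with bounded energy and decay $t^{-1/2}$.
X.~Wang \cite{W} later found a null structure in the velocity equation and
constructed global solutions by a normal form and Fourier analysis. His theorem
asks for $10^5$ derivatives and for $L^1$ bounds on the data, and it lets the
wave energy grow slowly, so it does not contain the theorem of \cite{HJZ}.

We give a short proof of the theorem of \cite{HJZ}, in a stronger form. The
norms are those of that paper and are recalled in Section~\ref{ss-vf}. In words,
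$E_N(t;s)$ is the energy at time $t$ of the solution commuted with at most $N$
vector fields, plus the viscous dissipation on $[s,t]$. The part of it in which
$\p_t$ is not used as a commuting field is $E_N^\circ(t;s)$, and
$E_N(0)=\liminf_{s\downarrow0}E_N(s;s)$.

\begin{theorem}\label{main}
For each integer $N\ge3$ there are $\ep_0,c>0$ with the following property. If
$\dv u_0=0$ and
\[
\|(u_0,\phi_0,\phi_1)\|_{H^N_\Lambda}\le\ep\le\ep_0,
\]
then \eqref{sys} has a solution on $[0,T]$, $T=e^{c/\ep^2}$. It is unique in the
class $(u,\nab_{t,x}\phi)\in L^\infty([0,T];H^3)$ and satisfies:

\smallskip
{\rm(i)} Energy bounds:
\[
E_N^\circ(t;0)\les\ep^2\quad(0\le t\le T),\qquad
E_N(t;1)\les\ep^2\quad(1\le t\le T).
\]
If $E_N(0)\le\ep^2$, then also $E_N(t;0)\les\ep^2$ for $0\le t\le T$; in
particular $(u,\phi)\in H^N_\Ga(T)$.

\smallskip
{\rm(ii)} Decay estimates: for $0\le t\le T$,
\[
\|u(t)\|_{L^\infty}+\|\nab_{t,x}\phi(t)\|_{L^\infty}\les\ep\jt^{-1/2}.
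\]
\end{theorem}

\begin{remark}
The bound $E_N(0)\les\ep^2$ is not listed among the hypotheses in \cite{HJZ},
but it is used in Section~7 there, and it is the case $t=0$ of the conclusion.
It does not follow from the bound in $H^N_\Lambda$, because $\p_t$ costs two
derivatives of $u$. Indeed, let $\phi=0$ and $u_0=\nab^\perp\psi_0$, with
$\psi_0\in H^{N+1}\setminus H^{2N+1}$ radial and compactly supported. Then
$u=e^{t\Delta}u_0$, and $\|\p_t^Nu\|_{L^2}\to\infty$ as $t\downarrow0$.
Theorem~\ref{main} gives the whole conclusion of \cite{HJZ} under this necessary
condition. It also shows that the condition matters only for the time
derivatives on $[0,1]$.
\end{remark}

The proof rests on three observations. Write $\rho=\langle t-r\rangle$.

\medskip
\emph{1. First-order unknowns.} In terms of $u$ and $W=(\nab\phi,D_t\phi)$ the
system is quadratic and in divergence form. There are no cubic terms to
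estimate, and no time derivative occurs in the nonlinearity.

\medskip
\emph{2. One product estimate.} A ghost weight in the velocity equation controls
$|\nab u|+|u|/\rho$ in $L^2_tL^2_x$. The Klainerman--Sideris estimate controls
$\rho|\nab W|+|W|$ in $L^2_x$. These weights cancel in $\nab(u\otimes W)$, and
Lemma~\ref{sob} shows that the product gains $\jt^{-1/2}$ on the whole plane. So
we need no splitting into regions, no ghost weight for $\phi$ and no null
structure. The energy grows at the rate $\ep^4/\jt$, which explains the
lifespan.

\medskip
\emph{3. Decay from the energy inequality.} The dissipation of $u$ is bounded by
the rate of change of its energy, up to a small error. The scaling field shows
that, one order below the top, this rate is $O(\ep^2/t)$. This replaces the
hierarchy of heat kernel estimates in \cite[Section 4]{HJZ}. Duhamel's formula
is used once, without vector fields, after the bootstrap has closed.

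\medskip
Several ingredients are borrowed. The ghost weight is due to Alinhac \cite{Al}.
Its use to obtain $u/\rho\in L^2_tL^2_x$, a corrected wave energy, and the
general plan all come from \cite{HJZ}. The weighted estimate for $W$ is that of
Klainerman and Sideris \cite{KS}, in the first-order form developed in
\cite{ST,LSZ}. Weighted radial Sobolev inequalities related to Lemma~\ref{sob}
appear in \cite{LSZ}. Commuting the scaling field with a viscous equation
follows \cite{Ke,CLLM,CW}, and the third observation is a variant of the local
energy decay arguments of \cite{ST,Ke,JKS}. The only result on \eqref{EL} that
we use without proof is the local existence theorem of \cite{JL}.

Section~\ref{s-ref} introduces the first-order system. Section~\ref{s-pre}
states the a priori estimate and deduces Theorem~\ref{main} from it.
Sections~\ref{s-dec}--\ref{s-en} contain the decay, weighted and energy
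estimates, and Section~\ref{s-end} combines them.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R^2)$ and
$\PP$ for the Leray projection. We put $r=|x|$, $\om=x/r$,
$\langle s\rangle=\sqrt{1+s^2}$ and $(a_1,a_2)^\perp=(-a_2,a_1)$. Unless stated
otherwise, constants depend only on $N$.

\section{Reformulation}\label{s-ref}

Put
\[
v=\nab\phi,\qquad w=D_t\phi,\qquad W=(v,w),\qquad Y=(u,W).
\]
Since $\p_t\phi=w-u\cdot v$, the system \eqref{sys} becomes
\begin{equation}\label{first}
\left\{\begin{aligned}
&\p_tu-\Delta u=-\PP\dv(u\otimes u+v\otimes v),\\
&\p_tv=\nab(w-u\cdot v),\\
&\p_tw=\dv(v-wu),
\end{aligned}\right.
\qquad\qquad \dv u=\curl v=0.
\end{equation}
Conversely, a solution of \eqref{first} with the corresponding data solves
\eqref{sys} with $\phi=\phi_0+\int_0^t(w-u\cdot v)\,ds$. By the constraints, the
last two equations can also be written as the symmetric hyperbolic system
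\begin{equation}\label{sym}
D_tv=\nab w-\textstyle\sum_jv_j\nab u_j,\qquad D_tw=\dv v.
\end{equation}

\section{Preliminaries and the main proposition}\label{s-pre}

\subsection{Vector fields and function spaces}\label{ss-vf}

Let $S=t\p_t+x\cdot\nab$ and $\Om=x_1\p_2-x_2\p_1$. Let $\tilde\Om f=\Om f$ for
scalars and $\tilde\Om f=\Om f-f^\perp$ for vectors. Put
\[
\Ga^\al=S^{\al_1}\p_t^{\al_2}\p_1^{\al_3}\p_2^{\al_4}\tilde\Om^{\al_5},
\qquad f^\al=\Ga^\al f .
\]
With $\Lambda=(\p_1,\p_2,\Om,x\cdot\nab)$, define
\begin{align*}
\|(u_0,\phi_0,\phi_1)\|_{H^N_\Lambda}
&=\sum_{|\mu|\le N}\|\Lambda^\mu(u_0,\nab\phi_0,\phi_1)\|,\\
E_N(t;s)&=\sum_{|\al|\le N}\Big(\|\Ga^\al(u,\nab\phi,\p_t\phi)(t)\|^2
+\int_s^t\|\nab u^\al\|^2\,d\tau\Big).
\end{align*}
The space $H^N_\Ga(T)$ is defined by the boundedness of $E_N(t;0)$ on $[0,T]$.
These norms are equivalent to those of \cite{HJZ}, where $S-1$ is applied to
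$\phi$ before differentiating, because $\p(S-1)=S\p$ for
$\p\in\{\p_t,\p_1,\p_2\}$.

We treat two families of indices at once: the \emph{full} family of all $\al$,
and the \emph{reduced} family with $\al_2=0$. From now on all indices range over
one of them. A circle marks the reduced family when we need to tell them apart.

The letter $Z$ stands for $\p_1$, $\p_2$ or $\Om$, acting on components. A norm
of $Z^{\le j}f$ is the sum of the norms over all products of at most $j$ such
fields. By the commutation relations, the components of $Z^{\le j}Y^\al$ are
linear combinations of those of the $Y^\be$ with $|\be|\le|\al|+j$ and
$\be_2=\al_2$. The same holds for their gradients.

We have $(S+1)\p=\p S$ and $(S+1)\Delta=\Delta(S-1)$. The projection $\PP$
commutes with all the fields, and \eqref{first} is invariant under rotations.
Applying $\Ga^\al$ to \eqref{first}, with $S+1$ in place of $S$, therefore gives
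$\dv u^\al=\curl v^\al=0$ and
\begin{align}
\p_tu^\al-\Delta u^\al&=\PP\dv(L^\al-Q^\al),\label{eq-u}\\
\p_tv^\al-\nab w^\al
&=-\sum_{\be+\ga=\al}\binom\al\be\nab(u^\be\cdot v^\ga),\label{eq-v}\\
\p_tw^\al-\dv v^\al
&=-\sum_{\be+\ga=\al}\binom\al\be\dv(w^\ga u^\be).\label{eq-w}
\end{align}
Here $L^\al$ is a linear combination of the $\nab u^\be$ with $|\be|<|\al|$ and
$\be_2=\al_2$, and
\[
Q^\al=\sum_{\be+\ga=\al}\binom\al\be(u^\be\otimes u^\ga+v^\be\otimes v^\ga).
\]

For $b\in\{0,1\}$ set
\[
\|f\|_{[b]}=\|\rho^b\nab f\|+\|\rho^{b-1}f\|,\qquad \rho=\langle t-r\rangle .
\]
The proof uses the following functions of time:
\[
A=\sum_{|\al|\le N}\|Y^\al\|,\qquad
D_m=\sum_{|\al|\le m}\|u^\al\|_{[0]},\qquad
X=\sum_{|\al|\le N-1}\|W^\al\|_{[1]}.
\]
Clearly $D_{N-1}\les A$. The embeddings $H^1\subset L^4$ and
$H^2\subset L^\infty$ give
\begin{equation}\label{alg}
\|Y^\be\otimes Y^\ga\|\les A^2\qquad(|\be|+|\ga|\le N).
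\end{equation}
The same product estimate, applied to $w-\p_t\phi=u\cdot\nab\phi$, shows that
$A(t)^2\approx E_N(t;t)$ when either side is at most $1$, and that
$A^\circ(0)\les\ep$.

A solution is \emph{admissible} on a compact interval $I$ if
$Y^\al\in L^\infty(I;L^2)$ for $|\al|\le N$. We compute with such solutions as
if they were smooth, which linear theory justifies as follows. By \eqref{eq-u}
and \eqref{alg}, $u^\al\in C(I;L^2)\cap L^2(I;H^1)$ and
$\p_tu^\al\in L^2(I;H^{-1})$. Hence $W^\al$ solves the linear system \eqref{sym},
whose coefficient $u$ is Lipschitz in $x$, with a source in $L^2(I;L^2)$. By
Friedrichs' commutator lemma, $W^\al\in C(I;L^2)$ and the energy identities
below hold for almost every $t$. Finally, for $|\al|\le N-1$, both $\Om W^\al$
and $r\p_rW^\al=SW^\al-t\p_tW^\al$ lie in $C(I;L^2)$. Thus $A$ and $X$ are
finite and continuous.

\subsection{The main proposition and the proof of Theorem \ref{main}}

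\begin{proposition}\label{prop}
There are $\eta_0,c_0>0$ such that the following holds for either family. Let
$Y$ be admissible on $[t_0,T]$, where $0\le t_0\le1$. If
$A(t_0)\le\eta\le\eta_0$ and $T\le e^{c_0/\eta^2}$, then on $[t_0,T]$
\[
A+X+\jt^{1/2}D_{N-1}+\Big(\int_{t_0}^tD_N^2\,ds\Big)^{1/2}\les\eta .
\]
\end{proposition}

To pass to the theorem we need the usual local theory and a way to recover time
derivatives. Call the data \emph{regular} if $u_0=\nab^\perp\psi_0$ and
$\psi_0,\phi_0,\phi_1\in C_c^\infty$.

\begin{lemma}\label{local}
{\rm(a)} Regular data are dense among the data in $H^N_\Lambda$ with
$\dv u_0=0$.

{\rm(b)} Regular data have a solution with $Y^\al\in C_tL^2$ for every $\al$. It
continues as long as $\|Y\|_{H^3}$ stays bounded.

{\rm(c)} Two solutions in $L^\infty([0,T];H^3)$ satisfy
$\|(Y-\bar Y)(t)\|\le C\|(Y-\bar Y)(0)\|$, where $C$ depends only on $T$ and on
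their norms.
\end{lemma}

\begin{proof}
(a) Multiply $\phi_1$ by a cutoff $\chi(x/n)$. Do the same to $\phi_0$ and to the
stream function $\psi_0$, after subtracting their means over $\{n<r<2n\}$. By
Poincar\'e's inequality the data converge as $n\to\infty$. Then mollify.

(b), (c) By \cite[Theorem 1.1(I) and Remark 1.1]{JL}, if $s\ge3$ is an integer
and $(u,\nab d,D_td)\in H^s$ initially, then \eqref{EL} has a unique solution
bounded in this space, on a time interval depending only on the norm of the
data. In terms of $\phi$, the space is $Y\in H^s$. The standard commutator
estimates for \eqref{first}--\eqref{sym} give
\[
\tfrac d{dt}\|Y\|_{H^s}^2\le C_s(1+\|Y\|_{H^3}^2)\|Y\|_{H^s}^2,\qquad
\tfrac d{dt}\|Y-\bar Y\|^2\les(1+\|(Y,\bar Y)\|_{H^3}^2)\|Y-\bar Y\|^2 .
\]
Here the only terms that lose a derivative are $v_j\nab u_j$ and
$\dv(v\otimes v)$. They produce a factor $\|\nab u\|_{H^s}$, or
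$\|\nab(u-\bar u)\|$, which the viscosity absorbs. This proves (c), and shows
that the solution for regular data stays in every $H^s$ while its $H^3$ norm is
bounded.

By finite speed of propagation $W$ has compact support. So $\curl u$ solves an
advection-diffusion equation whose coefficients are bounded with all their
derivatives, and whose source and data are smooth and compactly supported. Hence
$\curl u$ is a smooth function of $t$ with values in the Schwartz class, and it
has mean zero. The Biot--Savart law gives
$|\p_t^k\nab^ju|\le C_{j,k}\langle r\rangle^{-2-j}$ locally uniformly in $t$.
This proves (b).
\end{proof}

\begin{lemma}\label{time}
There is a nonincreasing function $K$ on $(0,\infty)$, depending only on $N$,
such that the solutions of Lemma~\ref{local}{\rm(b)} satisfy
$A(t)\le K(t)A^\circ(t)$ whenever $A^\circ(t)\le1$.
\end{lemma}

\begin{proof}
Let $A_k$ be the part of $A$ with $\al_2\le k$. Take $|\al|\le N-1$ with
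$\al_2=k$, and put $G=\p_tu^\al-\Delta u^\al$. By \eqref{eq-u}--\eqref{eq-w} and
the proof of \eqref{alg},
\[
\|\p_tW^\al\|+\|G\|\les A_k+A_k^2 .
\]
Now $t\Delta u^\al+x\cdot\nab u^\al=Su^\al-tG$. In two dimensions, an integration
by parts shows that the two terms on the left are orthogonal in $L^2$. Hence
$t\|\Delta u^\al\|\le\|Su^\al\|+t\|G\|$, which bounds $\p_tu^\al$. Thus
$A_{k+1}\les(1+t^{-1})(A_k+A_k^2)$. Iterate from $A_0=A^\circ$ to $A_N=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First take regular data of norm at most $2\ep$. By Proposition~\ref{prop} for
the reduced family and Lemmas~\ref{local} and~\ref{time}, the solution exists up
to $T=e^{c/\ep^2}$ and satisfies
\[
A^\circ(t)\les\ep,\qquad A(t)\les K(t)\ep .
\]
Approximate general data by regular data. By Lemma~\ref{local}(c), the solutions
converge in $C([0,T];L^2)$ to the unique solution, which inherits these two
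bounds by weak lower semicontinuity. It is therefore admissible on $[0,T]$ for
the reduced family, and on every $[s,T]$, $s>0$, for the full family.

After decreasing $c$, apply Proposition~\ref{prop} to this solution, first with
the reduced family and $t_0=0$, and then with the full family and $t_0=1$. If
$E_N(0)\le\ep^2$, apply it also with the full family and a sequence
$t_0\downarrow0$ along which $A(t_0)\les\ep$. This proves (i). The first
application also gives $X^\circ+\jt^{1/2}\|\nab u\|\les\ep$. Hence (ii) follows
from \eqref{Winf} and Lemma~\ref{uinf} below, together with $H^2\subset L^\infty$
for $t\le1$ and $\p_t\phi=w-u\cdot v$.
\end{proof}

\section{Decay estimates}\label{s-dec}

From now on $Y$ is an admissible solution. Where indicated, we assume that
\begin{equation}\label{small}
A+X\le\delta ,
\end{equation}
for a small constant $\delta$ depending only on $N$.

\subsection{Decay of the wave and of the quadratic terms}

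Put $\kappa=r^{1/2}+\rho^{1/2}$. Since $\jt\le r+\rho$, we have
$\kappa\ge\jt^{1/2}$.

\begin{lemma}\label{sob}
For $b\in\{0,1\}$,
\begin{align}
\|\kappa\rho^{b-1}f\|_{L^\infty}&\les\|Z^{\le1}f\|_{[b]},\label{s1}\\
\|\kappa fg\|&\les\|f\|_{[b]}\,\|\rho^{1-b}Z^{\le1}g\|,\label{s2}\\
\|\kappa\nab(fg)\|&\les\|f\|_{[b]}\,\|Z^{\le1}g\|_{[1-b]}.\label{s3}
\end{align}
Moreover $\|(1+r)^{1/2}f\|_{L^\infty}\les\|Z^{\le2}f\|$.
\end{lemma}

\begin{proof}
By density, let $f\in C_c^\infty$. Write $\kappa\rho^{b-1}f=f_1+f_2$, where
$f_1=r^{1/2}\rho^{b-1}f$ and $f_2=\rho^{b-1/2}f$. Integrate along rays for $f_1$,
and use $\|h\|\les\|\nab h\|_{L^1}$ for $h=f_2^2$. As $\rho\ge1$ and
$|\nab\rho|\le1$, we get
\begin{align*}
\sup_r\int_{\mathbb S^1}|f_1(r\om)|^2\,d\om
&\le\int|\nab(\rho^{2b-2}f^2)|\,dx\les\|f\|_{[b]}^2,\\
\|f_2\|_{L^4}^2&\les\int|\nab(\rho^{2b-1}f^2)|\,dx\les\|f\|_{[b]}^2 .
\end{align*}
Apply the first bound also to $\Om f$ and the second also to $\nab f$. Then
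\eqref{s1} follows from $H^1(\mathbb S^1)\subset L^\infty(\mathbb S^1)$ and
$W^{1,4}(\R^2)\subset L^\infty(\R^2)$. For \eqref{s2}, put $g_1=\rho^{1-b}g$. In
polar coordinates,
\[
\|\kappa fg\|\le
\|f_1\|_{L^\infty_rL^2_\om}\|g_1\|_{L^2(r\,dr;L^\infty_\om)}
+\|f_2\|_{L^4}\|g_1\|_{L^4}
\les\|f\|_{[b]}\,\|\rho^{1-b}Z^{\le1}g\| .
\]
For \eqref{s3}, estimate $f\nab g$ by \eqref{s2}. Estimate the other term by
$\|\kappa g\nab f\|\le\|\kappa\rho^{-b}g\|_{L^\infty}\|\rho^b\nab f\|$ and
\eqref{s1} with $1-b$ in place of $b$. The last assertion is \eqref{s1} with
$\rho$ replaced by $1$, which has the same proof.
\end{proof}

In particular, \eqref{s1} with $b=1$ gives
\begin{equation}\label{Winf}
\|W\|_{L^\infty}\les\jt^{-1/2}X .
\end{equation}

\begin{lemma}\label{quad}
Let $m\in\{N-1,N\}$. Then
\begin{align}
\|\nab(u^\be\otimes W^\ga)\|&\les\jt^{-1/2}D_mX
&&(|\be|+|\ga|\le m,\ |\ga|\le N-1),\label{q1}\\
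\|Q^\al\|&\les AD_m+\jt^{-1/2}AX&&(|\al|\le m).\label{q2}
\end{align}
\end{lemma}

\begin{proof}
If $|\be|<m$, then \eqref{q1} is \eqref{s3} with $b=1$, $f=W^\ga$ and $g=u^\be$.
If $|\be|=m$, then $\ga=0$, and we take $b=0$, $f=u^\be$ and $g=W$.

For \eqref{q2}, let $\be+\ga=\al$. Ladyzhenskaya's inequality
$\|f\|_{L^4}^2\les\|f\|\|\nab f\|$ gives $\|u^\be\otimes u^\ga\|\les AD_m$. For
$v^\be\otimes v^\ga$, use \eqref{Winf} if $\be=0$ or $\ga=0$. Otherwise both
orders are at most $N-1$, and \eqref{s2} with $b=1$ applies.
\end{proof}

\subsection{Decay of the velocity}

Define the ghost weight $a=4-\arctan(t-r)$. It satisfies
\[
2\le a\le6,\qquad -\p_ta=|\nab a|=\rho^{-2},\qquad |Sa|\le1 .
\]
For a small constant $\lambda>0$, fixed in the next proof, put
\[
e_m=\sum_{|\al|\le m}\lambda^{|\al|}\int a|u^\al|^2\,dx .
\]

\begin{lemma}\label{ghost}
Assume \eqref{small}. There is $c_1>0$ such that, for $m\in\{N-1,N\}$,
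\begin{equation}\label{e-u}
e_m'+c_1D_m^2\les\jt^{-1}A^2X^2 .
\end{equation}
Moreover,
\begin{equation}\label{Ddec}
D_{N-1}\les\jt^{-1/2}A .
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq-u} equals $\dv F$, where $F$ is obtained by applying
$\PP$ to each column of $L^\al-Q^\al$. So $\|F\|\le\|L^\al\|+\|Q^\al\|$. Multiply
\eqref{eq-u} by $au^\al$ and integrate by parts:
\[
\frac12\frac d{dt}\int a|u^\al|^2\,dx+\frac12\|u^\al/\rho\|^2+2\|\nab u^\al\|^2
\le\|\nab u^\al\|\,\|u^\al/\rho\|+6\|F\|\,\|u^\al\|_{[0]} .
\]
The first term on the right is at most
$\|\nab u^\al\|^2+\frac14\|u^\al/\rho\|^2$. By Young's inequality,
\[
\frac d{dt}\int a|u^\al|^2\,dx+\frac18\|u^\al\|_{[0]}^2
\le C\sum_{|\be|<|\al|}\|\nab u^\be\|^2+C\|Q^\al\|^2 .
\]
Multiply by $\lambda^{|\al|}$ and sum over $|\al|\le m$. For small $\lambda$ the
terms $\|\nab u^\be\|^2$ are absorbed. Now insert \eqref{q2}. For small $\delta$
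the term $A^2D_m^2$ is absorbed too, and \eqref{e-u} follows.

Next, apply the identity
\[
t\frac d{dt}\int h\,dx=\int(S+2)h\,dx
\]
to $h=a|u^\al|^2$ with $|\al|\le N-1$. Since $|Sa|\le1$ and $\|Su^\al\|\le A$, it
gives $t|e_{N-1}'|\les A^2$. By \eqref{e-u}, $tD_{N-1}^2\les A^2$. Together with
$D_{N-1}\les A$, this is \eqref{Ddec}.
\end{proof}

\begin{lemma}\label{dtu}
Under \eqref{small}, $\|\p_tu\|_{L^\infty}\les\jt^{-1/2}D_N+\jt^{-1}AX$.
\end{lemma}

\begin{proof}
From $t\p_tu=Su-r\p_ru$ we get
$(1+t+r)|\p_tu|\les|Su|+(1+r)|\nab_{t,x}u|$. Divide by $(1+t+r)^{1/2}$ and use
Lemma~\ref{sob}, with $b=0$ for the first term:
\[
\jt^{1/2}|\p_tu|\les\rho^{-1/2}|Su|+(1+r)^{1/2}|\nab_{t,x}u|
\les D_2+\|Z^{\le2}\p_tu\| .
\]
By \eqref{eq-u}, $\|Z^{\le2}\p_tu\|\les D_3+\sum_{|\al|\le3}\|Q^\al\|$. Since
$N\ge3$, \eqref{q2} finishes the proof.
\end{proof}

The next lemma is not used in the proof of Proposition~\ref{prop}.

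\begin{lemma}\label{uinf}
If $\|u\|+\|v\|+\jt^{1/2}(\|\nab u\|+\|v\|_{L^\infty})\les\ep\le1$ on $[0,T]$,
then $\|u(t)\|_{L^\infty}\les\ep t^{-1/2}$ on $(0,T]$.
\end{lemma}

\begin{proof}
By interpolation,
\[
\|Q^0\|_{L^4}\les\|u\|^{1/2}\|\nab u\|^{3/2}+\|v\|^{1/2}\|v\|_{L^\infty}^{3/2}
\les\ep^2\jt^{-3/4}.
\]
The projection $\PP$ is bounded on $L^4$, and $\nab e^{\tau\Delta}$ maps $L^4$ to
$L^\infty$ with norm $C\tau^{-3/4}$. So Duhamel's formula gives
\[
\|u(t)\|_{L^\infty}\les t^{-1/2}\|u_0\|
+\ep^2\int_0^t(t-s)^{-3/4}s^{-3/4}\,ds\les\ep t^{-1/2}.\qedhere
\]
\end{proof}

\section{$L^2$ weighted estimates}\label{s-wt}

\begin{lemma}\label{KS}
Every admissible solution satisfies $X\les A+\jt^{1/2}D_{N-1}X$.
\end{lemma}

\begin{proof}
Let $|\al|\le N-1$, and put $\sigma=\dv v^\al$ and
\[
R=|SW^\al|+|\Om W^\al|+t\sum_{\be+\ga=\al}|\nab(u^\be\otimes W^\ga)| .
\]
By \eqref{q1} with $m=N-1$, we have $\|R\|\les A+\jt^{1/2}D_{N-1}X$. Since
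$\curl v^\al=0$,
\[
r\p_rv^\al=r\sigma\om+(\Om v^\al)^\perp,\qquad
\om\,r\p_rw^\al=r\nab w^\al-\om^\perp\Om w^\al .
\]
Multiply \eqref{eq-v} by $t$ and \eqref{eq-w} by $t\om$, and substitute
$t\p_t=S-r\p_r$. This gives
\[
|t\nab w^\al+r\sigma\om|+|t\sigma\om+r\nab w^\al|\les R .
\]
Adding and subtracting the two vectors, we get
$|t\pm r|\,|\nab w^\al\pm\sigma\om|\les R$. Hence
$|t-r|(|\nab w^\al|+|\sigma|)\les R$, and
\[
\|\rho\nab w^\al\|+\|\rho\sigma\|\les A+\|R\| .
\]
Finally, the identity $\|\nab V\|^2=\|\dv V\|^2+\|\curl V\|^2$ for
$V=\rho v^\al$ gives $\|\rho\nab v^\al\|\les\|\rho\sigma\|+\|v^\al\|$. Sum over
$\al$.
\end{proof}

\section{Energy estimates}\label{s-en}

The energy of the velocity was estimated in \eqref{e-u}. For the wave we use
\[
H=\sum_{|\al|\le N}H_\al,\qquad
H_\al=\int\Big(\frac12|W^\al|^2-w^\al\,u\cdot v^\al\Big)\,dx .
\]
Under \eqref{small} we have $\|u\|_{L^\infty}\les\delta$, so that
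$H\approx\sum_{|\al|\le N}\|W^\al\|^2$.

\begin{lemma}\label{wave}
Under \eqref{small}, $H'\les\jt^{-1/2}A(A+X)D_N+\jt^{-1}A^3X$.
\end{lemma}

\begin{proof}
Put $P=v^\al-w^\al u$ and $q=w^\al-u\cdot v^\al$. Separating the terms with
$\be=0$ in \eqref{eq-v} and \eqref{eq-w}, we write
\[
\p_tv^\al=\nab q+f,\qquad \p_tw^\al=\dv P+g .
\]
All terms of $f$ and $g$ have $|\ga|\le N-1$. So
$\|f\|+\|g\|\les\jt^{-1/2}D_NX$ by \eqref{q1}. Since
$\int(P\cdot\nab q+q\dv P)\,dx=0$,
\begin{align*}
H_\al'&=\int\big(P\cdot\p_tv^\al+q\,\p_tw^\al-w^\al\,\p_tu\cdot v^\al\big)\,dx\\
&=\int\big(P\cdot f+qg-w^\al\,\p_tu\cdot v^\al\big)\,dx
\les\jt^{-1/2}AXD_N+A^2\|\p_tu\|_{L^\infty}.
\end{align*}
Now apply Lemma~\ref{dtu}.
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{s-end}

Since $t_0\le1$ and $D_{N-1}\les A$, Lemma~\ref{KS} gives
$X(t_0)\les\eta+\eta X(t_0)$. For small $\eta_0$ it follows that
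$X(t_0)\les\eta$, and \eqref{small} holds strictly at $t_0$. Let
$[t_0,T']\subset[t_0,T]$ be the largest interval on which \eqref{small} holds.

On this interval, Lemma~\ref{KS} and \eqref{Ddec} give $X\les A+AX$. For small
$\delta$ we conclude that
\begin{equation}\label{XA}
X+\jt^{1/2}D_{N-1}\les A .
\end{equation}
Put $\EE=e_N+H$, so that $\EE\approx A^2$. By \eqref{e-u}, Lemma~\ref{wave} and
\eqref{XA},
\[
\EE'+c_1D_N^2\les\jt^{-1/2}A^2D_N+\jt^{-1}A^4 .
\]
Young's inequality then yields
\[
\EE'+\tfrac12c_1D_N^2\le C_1\jt^{-1}\EE^2 .
\]

We have $\EE(t_0)\le C_2\eta^2$ and
$\int_0^T\langle s\rangle^{-1}ds\le2+c_0\eta^{-2}$. Therefore, as long as
$\EE\le2C_2\eta^2$,
\[
\EE(t)+\tfrac12c_1\int_{t_0}^tD_N^2\,ds
\le C_2\eta^2+4C_1C_2^2\eta^2(2\eta^2+c_0)\le\tfrac32C_2\eta^2 ,
\]
provided $c_0$ and $\eta_0$ are small. By continuity, this bound holds on all of
$[t_0,T']$. With \eqref{XA}, it gives the estimate of Proposition~\ref{prop}
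there. In particular $A+X\le C\eta<\delta$ for small $\eta_0$, and so $T'=T$.
\qed

\end{document}
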